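\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}

\title{A short proof of the exact controllability\\
of the linear Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Rosier proved that the linear Zakharov-Kuznetsov equation on a rectangle,
controlled through its left Dirichlet trace, can be driven from any $L^2$ state to zero
and to a class of analytic states. We give a short proof based on one-dimensional
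estimates. It also produces smoother controls and removes their condition on the Gevrey
radii of the target.
\end{abstract}

\section{Introduction}

Ion-acoustic waves in a magnetized plasma are described by the Zakharov-Kuznetsov (ZK)
equation
\[
u_t+au_x+\Delta u_x+uu_x=0,
\]
in which $a>0$ is a constant and, in two space dimensions,
$\Delta=\partial_x^2+\partial_y^2$. Its solutions that do not depend on $y$ are those of
the Korteweg-de Vries (KdV) equation. For KdV on an interval with a Dirichlet control at
the left end, null controllability goes back to \cite{R2004,GG}. Martin, Rivas, Rosier and
Rouchon \cite{MRRR} then found analytic reachable states for the linearized equation, by
adapting the flatness approach developed for the heat equation in
\cite{MRRnull,MRRreach}. Related results for other one-dimensional equations can be found
in \cite{CS,LRR}.

For ZK on a rectangle, we refer to \cite{STW,F} for wellposedness and to \cite{F} for a
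Neumann control. The left Dirichlet control was treated by Chen and Rosier \cite{CR}, and
our purpose is to give a simpler proof of their theorems.

Fix $T>0$, let $\Omega:=(-1,0)\times(0,1)$, and write $Pu:=u_{xxx}+u_{xyy}+au_x$. The
system under study, with control $h$, is
\begin{align}
u_t+Pu&=0, && (x,y)\in\Omega,\ t\in(0,T),\label{A1}\\
u(0,y,t)=u_x(0,y,t)&=0, && y\in(0,1),\ t\in(0,T),\label{A2}\\
u(-1,y,t)&=h(y,t), && y\in(0,1),\ t\in(0,T),\label{A3}\\
u(x,0,t)=u(x,1,t)&=0, && x\in(-1,0),\ t\in(0,T),\label{A4}\\
u(x,y,0)&=u_0(x,y), && (x,y)\in\Omega.\label{A5}
\end{align}
There are two problems to solve.
\begin{enumerate}
\item (Null controllability) Bring an arbitrary $u_0\in L^2(\Omega)$ to rest at time $T$.
\item (Reachable states) Starting from rest, attain a prescribed state $u_1$ at time $T$.
\end{enumerate}

Regularity will be measured in Gevrey classes. If $Q\subset\R^d$ is a product of compact
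intervals, $G^{s_1,\dots,s_d}(Q)$ stands for the set of those $f\in C^\infty(Q)$ for which
there is a constant $C$ with
\[
\sup_Q|\partial_1^{n_1}\cdots\partial_d^{n_d}f|
\le C^{1+n_1+\dots+n_d}(n_1!)^{s_1}\cdots(n_d!)^{s_d}
\qquad\forall n_1,\dots,n_d\in\N=\{0,1,\dots\}.
\]
These classes increase with each $s_l$. We begin with null controllability.

\begin{theorem}\label{T1}
Let $s\in[\frac32,3)$. For every $u_0\in L^2(\Omega)$ one can choose
$h\in G^{\frac s3,s}([0,1]\times[0,T])$ so that the solution $u$ of
\eqref{A1}-\eqref{A5} vanishes at $t=T$ and
\[
u\in C([0,T];L^2(\Omega))\cap
G^{\frac s3,\frac s3,s}(\overline\Omega\times[\varepsilon,T])
\qquad\forall\varepsilon\in(0,T).
\]
\end{theorem}

A smooth solution satisfies $P^nu=(-\partial_t)^nu$, so its final state belongs to
\[
\X:=\{f\in C^\infty(\overline\Omega);\
P^nf(0,\cdot)=\partial_xP^nf(0,\cdot)=0,\
P^nf(\cdot,0)=P^nf(\cdot,1)=0\ \ \forall n\in\N\}.
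\]
Accordingly, we take as space of targets
\[
\mathcal R^s:=\X\cap G^{\frac s3,\frac s3}(\overline\Omega).
\]

\begin{theorem}\label{T2}
Let $s\in[\frac32,3)$ and $u_0=0$. For every $u_1\in\mathcal R^s$ one can choose
$h\in G^{\frac s3,s}([0,1]\times[0,T])$ so that the solution $u$ of
\eqref{A1}-\eqref{A5} belongs to $G^{\frac s3,\frac s3,s}(\overline\Omega\times[0,T])$
and equals $u_1$ at $t=T$. Moreover, for suitable $z_j\in G^s([0,T])$,
\begin{align}
u(x,y,t)&=\sum_{j\ge1}\sum_{i\ge0}g_{i,j}(x)z_j^{(i)}(t)e_j(y),\label{U}\\
h(y,t)&=\sum_{j\ge1}\sum_{i\ge0}g_{i,j}(-1)z_j^{(i)}(t)e_j(y).\label{H}
\end{align}
\end{theorem}

The functions $e_j$ and $g_{i,j}$ are those of \cite{CR}; they are recalled in Section 2.
Adding the controls supplied by the two theorems gives exact controllability.

\begin{corollary}\label{C1}
Let $s\in[\frac32,3)$. Every $u_0\in L^2(\Omega)$ can be steered in time $T$ to every
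$u_1\in\mathcal R^s$ by a control $h\in G^{\frac s3,s}([0,1]\times[0,T])$.
\end{corollary}

These statements contain Theorems 1.1 and 1.2 and Corollary 1.1 of \cite{CR}. Indeed, the
first theorem is stated there for $s\in[\frac32,2)$, with $\frac s2$ in place of
$\frac s3$. The other two results provide $h\in G^{1,2}$ (and $u\in G^{1,1,2}$ if $u_0=0$)
for the targets $u_1\in\X$ such that
\[
|\partial_x^p\partial_y^qu_1|\le C\,\frac{(p!\,q!)^{2/3}}{R_1^pR_2^q}
\quad\forall p,q\in\N,
\qquad\text{with } R_1,R_2>\sqrt[3]{9(a+2)}\,e^{1/(3e)}.
\]
They follow from the case $s=2$ above, in which all $R_1,R_2>0$ are allowed.

We keep the strategy of \cite{MRRnull,MRRR,CR}: the trajectory is sought in the form
\eqref{U}, and the flat outputs $z_j$ are obtained either by cutting off those of the free
solution or by Borel's theorem. The simplification comes from three points.
\begin{itemize}
\item The $g_{i,j}$ have an explicit power series, which lets us estimate every derivative
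of \eqref{U} term by term. Thus the longest step of \cite{CR}, the bound
$\|u\|_{H^{2n}}\le B^n\sum_{i\le n}\|P^iu\|_{L^2}$, is not needed. Since the series
converges for all $s<3$, the order $s=2$ ceases to be a limit case, and no constant has to
be tracked.
\item The smoothing effect follows from one differential inequality for each Fourier mode,
instead of $H^3(\Omega)$ and $H^4(\Omega)$ estimates followed by interpolation of
operators.
\item One Taylor formula with remainder identifies the series both with the free solution
and with the target. It replaces Holmgren's theorem and the comparison of jets.
\end{itemize}
No result of \cite{CR} or \cite{MRRR} is assumed. Besides calculus, we use only basic
facts about contraction semigroups and the classical inequality \eqref{adams} for
intermediate derivatives.

The one-dimensional tools are gathered in Section 2. Theorem \ref{T1} is proved in
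Section 3, and Theorem \ref{T2} in Section 4.

\section{Preliminaries}

From now on $s\in[\frac32,3)$ is fixed, functions are real valued, and $\|\cdot\|$ is the
norm of $L^2(-1,0)$. The letter $C$ denotes a constant $\ge1$ that may change from line to
line. It may depend on $a,s,T,\varepsilon$ and on the data, but never on $x,y,t$ or on an
integer index; in particular, it is independent of $j$. Factorials are handled with the
multinomial bounds
\begin{equation}\label{fact}
n_1!\cdots n_l!\le(n_1+\dots+n_l)!\le l^{\,n_1+\dots+n_l}\,n_1!\cdots n_l!\,.
\end{equation}

\begin{remark}
The solutions constructed below lie in
$C([0,T];L^2(\Omega))\cap C^\infty(\overline\Omega\times(0,T])$ and satisfy
\eqref{A1}-\eqref{A4} pointwise. Uniqueness holds in this class, as the difference $w$ of
two solutions obeys
$\frac{d}{dt}\|w\|_{L^2(\Omega)}^2=-\int_0^1w_x(-1,y,t)^2dy$ for $t>0$. They are also the
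solutions given by the semigroup of \cite{STW}, which is used in \cite{CR}. Indeed, our
controls are smooth and vanish for $y\in\{0,1\}$ and for $t$ near $0$. Hence $u-x^2h$ is,
for $t>0$, a classical solution of the problem with homogeneous boundary conditions and
smooth source $-(\partial_t+P)(x^2h)$. It tends to $u_0$ as $t\to0$, so it is given by
Duhamel's formula.
\end{remark}

For $j\ge1$, set
\[
e_j(y):=\sqrt2\sin(j\pi y),\qquad\lambda_j:=(j\pi)^2,\qquad\mu_j:=\lambda_j-a,\qquad
P_jf:=f'''-\mu_jf'.
\]
The $e_j$ form an orthonormal basis of $L^2(0,1)$, and $P(f(x)e_j(y))=(P_jf)(x)e_j(y)$.
Note that $\mu_j>-a$ and $|\mu_j|\le(1+a)\lambda_j$. Let $A_j:=-P_j$, with domain
\[
\D(A_j):=\{f\in H^3(-1,0);\ f(-1)=f(0)=f'(0)=0\}.
\]
For $f\in\D(A_j)$, integrations by parts give
\begin{align}
2\int_{-1}^0fP_jf\,dx&=f'(-1)^2,\label{M1}\\
2\int_{-1}^0(x+2)fP_jf\,dx&=f'(-1)^2+3\|f'\|^2+\mu_j\|f\|^2,\label{M2}\\
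\int_{-1}^0(x+1)^2P_jf\,dx&=f''(0)+2\mu_j\int_{-1}^0(x+1)f\,dx.\label{M3}
\end{align}
The first two are the usual multiplier identities for KdV \cite{R1997}. By \eqref{M1},
$A_j$ is dissipative. Given $\varphi\in L^2(-1,0)$, the solutions of $f+P_jf=\varphi$ form
a three-dimensional affine space. On this space the map $f\mapsto(f(-1),f(0),f'(0))$ is
one-to-one by \eqref{M1}, hence onto $\R^3$. Therefore $I-A_j$ is onto and, by the
Lumer-Phillips theorem, $A_j$ generates a contraction semigroup $S_j(t)$ on $L^2(-1,0)$.
The relation $f'''=P_jf+\mu_jf'$ shows that $\D(A_j^n)\subset H^{3n}(-1,0)$.

\begin{lemma}\label{Linterp}
There is an absolute constant $C_0$ such that, whenever $\kappa\ge1$ and
$\kappa^2\ge|\mu_j|$,
\[
\kappa\|P_jf\|\le\|(P_jf)'\|+C_0\kappa^4\|f\|\qquad\forall f\in H^4(-1,0).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 5.2]{AF}, there is $K\ge1$ such that for all $f\in H^4(-1,0)$
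\begin{equation}\label{adams}
\|f^{(k)}\|\le K\big(\eta\|f^{(4)}\|+\eta^{-\frac k{4-k}}\|f\|\big),
\qquad 0<\eta\le1,\quad k=1,2,3.
\end{equation}
Take $\eta=\kappa^{k-4}/(3K)$, multiply by $\kappa^{4-k}$ and sum over $k$. This gives
\[
\kappa^3\|f'\|+\kappa^2\|f''\|+\kappa\|f'''\|\le\|f^{(4)}\|+C_0\kappa^4\|f\|.
\]
To conclude, use $\kappa\|P_jf\|\le\kappa\|f'''\|+\kappa^3\|f'\|$ and
$\|f^{(4)}\|\le\|(P_jf)'\|+\kappa^2\|f''\|$.
\end{proof}

As in \cite{MRRR,CR}, the generating functions $g_{i,j}$ are determined by
\begin{equation}\label{defg}
\begin{aligned}
P_jg_{0,j}&=0,& g_{0,j}(0)&=g_{0,j}'(0)=0,\quad g_{0,j}''(0)=1,\\
P_jg_{i,j}&=-g_{i-1,j},\qquad& g_{i,j}(0)&=g_{i,j}'(0)=g_{i,j}''(0)=0\qquad(i\ge1).
\end{aligned}
\end{equation}

\begin{proposition}\label{Pg}
For $i\ge0$, $j\ge1$ and $x\in[-1,0]$,
\begin{gather}
g_{i,j}(x)=(-1)^i\sum_{k\ge0}\binom{i+k}{k}\mu_j^k\,\frac{x^{3i+2k+2}}{(3i+2k+2)!},
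\label{g}\\
|g_{i,j}(x)|\le\cosh\Big(\sqrt{|\mu_j|}\Big)\frac{|x|^{3i+2}}{(3i+2)!}.\label{gbound}
\end{gather}
\end{proposition}

\begin{proof}
The right-hand side of \eqref{g} is an entire function with the required Cauchy data. For
$i=0$ it is annihilated by $P_j$. For $i\ge1$ its image under $P_j$ is
\[
(-1)^i\sum_{k\ge0}\left[\binom{i+k}{k}-\binom{i+k-1}{k-1}\right]
\mu_j^k\,\frac{x^{3i+2k-1}}{(3i+2k-1)!},
\]
where the second binomial coefficient is $0$ for $k=0$. The bracket equals
$\binom{i-1+k}{k}$, so \eqref{defg} holds and \eqref{g} is proved. Finally,
\eqref{gbound} follows from
\[
\binom{i+k}{k}\le\binom{3i+2+2k}{2k}=\frac{(3i+2k+2)!}{(3i+2)!\,(2k)!},
\]
which is true because $\binom{m+n}{n}$ is nondecreasing in both $m$ and $n$.
\end{proof}

\begin{remark}
A bound of the form \eqref{gbound} is suggested in \cite[Remark 2.3]{CR}, where it is
noted that the induction used there cannot yield it. The bound proved in \cite{CR} has an
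extra factor $3^i\,i!$, which is the origin of the threshold $s=2$ in that paper.
\end{remark}

The next result is Taylor's formula, with $-P_j$ in the role of the derivative and the
$g_{i,j}$ in the role of the monomials.

\begin{proposition}\label{Ptaylor}
Fix $j\ge1$. Let $f\in C^\infty([-1,0])$ and $\varphi_i:=(-P_j)^if$. If
$\varphi_i(0)=\varphi_i'(0)=0$ and $\|\varphi_i\|\le C^{i+1}(i!)^s$ for all $i\in\N$, then
\[
f=\sum_{i\ge0}\varphi_i''(0)\,g_{i,j}\qquad\text{uniformly on }[-1,0].
\]
\end{proposition}

\begin{proof}
Write $g_i=g_{i,j}$ and $(g*\varphi)(x)=\int_0^xg(x-\xi)\varphi(\xi)\,d\xi$. This product
is commutative and associative, and $g_0*\varphi$ is the solution of $P_jw=\varphi$ with
zero Cauchy data at $0$. By uniqueness for this Cauchy problem,
\[
g_{i+1}=-g_0*g_i,\qquad\varphi_i=\varphi_i''(0)\,g_0-g_0*\varphi_{i+1}.
\]
Substituting the second identity repeatedly and using the first, we get
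\[
f=\sum_{i=0}^n\varphi_i''(0)\,g_i-g_n*\varphi_{n+1}\qquad\forall n\in\N.
\]
By \eqref{gbound}, the remainder is bounded by
$\cosh(\sqrt{|\mu_j|})\,\|\varphi_{n+1}\|/(3n+2)!$, which tends to $0$ since $s<3$.
\end{proof}

Our last tool is a family of cutoff functions, built by the classical method of infinite
convolution (see \cite[Section 1.3]{Ho}).

\begin{lemma}\label{Lcut}
For $\delta>0$ and $i\in\N$, there is $\chi_i\in C^\infty(\R)$ which equals $1$ near $0$,
vanishes for $|t|\ge\delta(i+1)^{1-s}$, and satisfies
\[
|\chi_i^{(n)}(t)|\le8^i(72/\delta)^n(n!)^s\qquad\forall n\in\N,\ \forall t\in\R.
\]
\end{lemma}

\begin{proof}
Let $d_k:=\frac\delta9(i+k)^{-s}$ for $k\ge1$ and $d:=\sum_{k\ge1}d_k$. As $s\ge\frac32$,
comparison with an integral gives $3d\le\delta(i+1)^{1-s}$. Let $\rho_k$ be the uniform
probability density on $[-d_k,d_k]$. Then $\rho_1*\rho_2*\cdots$ (convolution on $\R$) is
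a probability measure carried by $[-d,d]$, so that
\[
\chi_i:=\mathbf 1_{[-2d,2d]}*\rho_1*\rho_2*\cdots
\]
equals $1$ on $[-d,d]$ and $0$ outside $(-3d,3d)$. To differentiate $n$ times, put one
derivative on each of $\rho_1,\dots,\rho_n$. Since $\rho_k'$ is a measure of total
variation $1/d_k$,
\[
|\chi_i^{(n)}|\le\frac1{d_1\cdots d_n}
=\Big(\frac9\delta\Big)^n\Big(\frac{(i+n)!}{i!}\Big)^s
\le\Big(\frac9\delta\Big)^n8^{i+n}(n!)^s.\qedhere
\]
\end{proof}

\section{Null controllability}

We call a sequence $(z_j)_{j\ge1}$ of smooth functions on a compact interval $I$
\emph{admissible on $I$} if, for some constant $C$,
\begin{equation}\label{adm}
\lambda_j^m|z_j^{(i)}(t)|\le C^{1+i+m}(i!)^s(m!)^{\frac{2s}3}
\qquad\forall i,m\in\N,\ \forall j\ge1,\ \forall t\in I.
\end{equation}

\begin{proposition}\label{Pflat}
If $(z_j)$ is admissible on $I$, then the series \eqref{U} and \eqref{H} converge
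absolutely and uniformly, together with all their derivatives. Their sums satisfy
$u\in G^{\frac s3,\frac s3,s}(\overline\Omega\times I)$ and
$h\in G^{\frac s3,s}([0,1]\times I)$, and \eqref{A1}-\eqref{A4} hold for $t\in I$.
\end{proposition}

\begin{proof}
Inserting \eqref{g} in \eqref{U} gives a triple series with general term
\[
U_{i,j,k}=(-1)^i\binom{i+k}{k}\mu_j^k\,\frac{x^{3i+2k+2}}{(3i+2k+2)!}\,
z_j^{(i)}(t)\,e_j(y).
\]
Fix $p,q,n\in\N$ and put
\[
D:=\partial_x^p\partial_y^q\partial_t^n,\qquad N:=p+q+3n,\qquad r:=3i+2k+2-p,\qquad
m:=k+1+\lceil q/2\rceil.
\]
If $r<0$, then $DU_{i,j,k}=0$. Let $r\ge0$. We have $3(i+n)+2m\le r+N+1$, and so by
\eqref{fact}
\[
((i+n)!)^3(m!)^2\le(r+N+1)!\le3^{r+N+1}\,r!\,N!\,.
\]
Using $|x|\le1$, $|e_j^{(q)}|\le\sqrt2\,\lambda_j^{q/2}$ and \eqref{adm}, we find
\[
|DU_{i,j,k}|\le\sqrt2\;2^{i+k}(1+a)^k\,\frac{\lambda_j^m|z_j^{(i+n)}(t)|}{\lambda_j\,r!}
\le C^{r+N+1}\frac{(N!)^{\frac s3}}{\lambda_j\,(r!)^{1-\frac s3}}.
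\]
Each value of $r$ comes from at most $r+N+1\le2^{r+N+1}$ pairs $(i,k)$. Hence
\[
\sum_{i,j,k}\ \sup_{\overline\Omega\times I}|DU_{i,j,k}|
\le(2C)^{N+1}(N!)^{\frac s3}\ \sum_{j\ge1}\frac1{\lambda_j}\
\sum_{r\ge0}\frac{(2C)^r}{(r!)^{1-\frac s3}},
\]
and the last sum is finite because $s<3$. Since $N!\le5^Np!\,q!\,(n!)^3$, the claims on
convergence and regularity follow. Termwise differentiation and \eqref{defg} give
$Pu=-u_t$, and the boundary conditions hold term by term.
\end{proof}

We turn to the free evolution. For KdV, the rate $t^{-3/2}$ below and its iteration in
Lemma \ref{Lfree} appear in the proof of \cite[Proposition 2.2]{MRRR}. We obtain this
rate, uniformly in $j$, from a time-weighted energy of the kind commonly used for
parabolic equations.

\begin{proposition}\label{Psmooth}
There is a constant $C=C(a)$ such that for all $j\ge1$ and $f\in L^2(-1,0)$,
\begin{align}
\|S_j(t)f\|&\le\sqrt2\,e^{-\mu_jt/4}\|f\| &&\forall t\ge0,\label{decay}\\
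S_j(t)f\in\D(A_j)\quad\text{and}\quad\|A_jS_j(t)f\|&\le Ct^{-\frac32}\|f\|
&&\forall t\in(0,1].\label{smooth}
\end{align}
\end{proposition}

\begin{proof}
As $\D(A_j^2)$ is dense and $A_j$ is closed, we may suppose that $f\in\D(A_j^2)$. Set
\[
v(t):=S_j(t)f,\qquad w(t):=A_jv(t)=S_j(t)A_jf,\qquad
E(\varphi):=\int_{-1}^0(x+2)\varphi^2dx,
\]
and note that $\|\varphi\|^2\le E(\varphi)\le2\|\varphi\|^2$. If $\mu_j\ge0$, then
\eqref{M2} gives $\frac d{dt}E(v)\le-\frac{\mu_j}2E(v)$, whence \eqref{decay}. If
$\mu_j<0$, then \eqref{decay} holds because $S_j(t)$ is a contraction.

Next, apply \eqref{M2} to $w$. For $0<t\le1$,
\begin{equation}\label{key}
\frac d{dt}\big(t^4E(w)\big)\le
t^4\Big[\Big(\frac8t-\mu_j\Big)\|w\|^2-3\|w_x\|^2\Big].
\end{equation}
When $\mu_j\ge8/t$, the right-hand side is nonpositive. When $\mu_j<8/t$, the number
$\kappa^2:=8/t+a$ is larger than each of $1$, $|\mu_j|$ and $8/t-\mu_j$. Lemma
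\ref{Linterp}, applied to $v(t)$, then yields
\[
\Big(\frac8t-\mu_j\Big)\|w\|^2\le\kappa^2\|w\|^2\le2\|w_x\|^2+2C_0^2\kappa^8\|v\|^2.
\]
Since $t\kappa^2\le8+a$ and $\|v\|\le\|f\|$, the right-hand side of \eqref{key} is at most
$2C_0^2(8+a)^4\|f\|^2$ in both cases. Integrating from $0$ to $t$, we get
$t^4\|w(t)\|^2\le Ct\|f\|^2$, which is \eqref{smooth}.
\end{proof}

Given $u_0\in L^2(\Omega)$, write $u_0=\sum_{j\ge1}u_{0,j}(x)e_j(y)$ and define, for $t>0$,
\[
v_j(\cdot,t):=S_j(t)u_{0,j},\qquad f_j(t):=\partial_x^2v_j(0,t).
\]

\begin{lemma}\label{Lfree}
Let $0<\varepsilon<\min\{1,T\}$. For $t\ge\varepsilon$, $n\in\N$ and $j\ge1$, we have
$v_j(\cdot,t)\in\D(A_j^n)$ and
\begin{equation}\label{free}
\|A_j^nv_j(\cdot,t)\|\le C^{n+1}(n!)^{\frac32}e^{-\varepsilon\lambda_j/8},\qquad
f_j^{(n)}(t)=\partial_x^2A_j^nv_j(0,t).
\end{equation}
The sequence $(f_j)$ is admissible on $[\varepsilon,T]$.
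\end{lemma}

\begin{proof}
For $n=0$ the estimate follows from \eqref{decay}. For $n\ge1$, since $A_j$ commutes with
its semigroup, \eqref{smooth} shows that $S_j(t)$ maps $L^2(-1,0)$ into $\D(A_j^n)$ and
that
\[
A_j^nS_j(t)=\Big(A_jS_j\big(\tfrac\varepsilon{2n}\big)\Big)^n
S_j(t-\varepsilon)\,S_j\big(\tfrac\varepsilon2\big).
\]
The norm of this operator is at most
$\sqrt2\,C^n(2n/\varepsilon)^{3n/2}e^{-\varepsilon\mu_j/8}$. As $n^n\le e^nn!$, the
estimate in \eqref{free} follows. Since $\varepsilon$ is arbitrary,
$v_j\in C^\infty((0,\infty);\D(A_j))$, with $\partial_t^nv_j=A_j^nv_j$. By \eqref{M3},
\[
|\varphi''(0)|\le\|A_j\varphi\|+2|\mu_j|\,\|\varphi\|\qquad\forall\varphi\in\D(A_j).
\]
This justifies the formula for $f_j^{(n)}$ and shows that, for $t\ge\varepsilon$,
\[
\lambda_j^m|f_j^{(i)}(t)|
\le C^{i+1}(i!)^{\frac32}\lambda_j^{m+1}e^{-\varepsilon\lambda_j/8}
\le C^{i+1}(i!)^{\frac32}(8/\varepsilon)^{m+1}(m+1)!\,.
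\]
As $s\ge\frac32$, this implies \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\chi_0$ be given by Lemma \ref{Lcut} with $\delta=T/2$, and let $\tau\in(0,T)$ be
such that $\chi_0=1$ on $[0,\tau]$. Set
\[
z_j(t):=\chi_0(t)f_j(t),\qquad0<t\le T.
\]
By Lemma \ref{Lfree} and Leibniz's rule, $(z_j)$ is admissible on $[\varepsilon,T]$ for
every $\varepsilon\in(0,T)$. Define $u$ and $h$ for $t\in(0,T]$ by \eqref{U} and
\eqref{H}. By Proposition \ref{Pflat}, they satisfy \eqref{A1}-\eqref{A4} and have the
announced Gevrey regularity for $t\in[\varepsilon,T]$. They vanish for $t>T/2$, and in
particular $u(\cdot,\cdot,T)=0$.

It remains to examine small times. For $0<t<\tau$, Lemma \ref{Lfree} allows us to apply
Proposition \ref{Ptaylor} to $v_j(\cdot,t)$, which gives
$v_j(x,t)=\sum_{i\ge0}g_{i,j}(x)z_j^{(i)}(t)$. Thus
\[
u(x,y,t)=\sum_{j\ge1}v_j(x,t)e_j(y),\qquad0<t<\tau.
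\]
Since $v_j(-1,t)=0$, the control vanishes for $0<t<\tau$. Setting $h(\cdot,0)=0$, we
obtain $h\in G^{\frac s3,s}([0,1]\times[0,T])$. Finally,
\[
\|u(\cdot,\cdot,t)-u_0\|_{L^2(\Omega)}^2=\sum_{j\ge1}\|S_j(t)u_{0,j}-u_{0,j}\|^2
\longrightarrow0\qquad\text{as }t\to0
\]
by dominated convergence, the $j$-th term being at most $4\|u_{0,j}\|^2$. Hence
$u\in C([0,T];L^2(\Omega))$ and \eqref{A5} holds.
\end{proof}

\section{Reachable states}

We need Borel's theorem in Gevrey classes, which is classical \cite{Ca,Dz,Pe}; a version
with explicit constants is \cite[Proposition 3.6]{MRRreach}. Any constant suffices for our
purpose, and then the standard proof by cutoffs takes only a few lines.

\begin{proposition}\label{Pborel}
Given $H>0$, there are a constant $C$ and functions $\psi_i\in C^\infty(\R)$, $i\in\N$,
supported in $[-T/2,T/2]$, such that $\psi_i(t)=t^i/i!$ near $0$ and
\begin{equation}\label{borel}
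\sum_{i\ge0}H^i(i!)^s\sup_{\R}|\psi_i^{(n)}|\le C^{n+1}(n!)^s\qquad\forall n\in\N.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi_i(t):=\chi_i(t)\,t^i/i!$, where $\chi_i$ is given by Lemma \ref{Lcut} with
$\delta:=\min\{T/2,\,1/(16eH)\}$. For $0\le k\le i$ and $t$ in the support of $\chi_i$,
\[
(i!)^s\frac{|t|^{i-k}}{(i-k)!}
\le\delta^{i-k}\,\frac{(i+1)^{i-k}}{(i-k)!}\Big(\frac{i!}{(i+1)^{i-k}}\Big)^s
\le\delta^{i-k}e^{i+1}(k!)^s.
\]
By Leibniz's rule,
\begin{align*}
(i!)^s|\psi_i^{(n)}(t)|
&\le\sum_{k=0}^{\min\{i,n\}}\binom nk\delta^{i-k}e^{i+1}(k!)^s\,
8^i\Big(\frac{72}\delta\Big)^{n-k}((n-k)!)^s\\
&\le e\,(8e\delta)^i\Big(\frac{73}\delta\Big)^n(n!)^s.
\end{align*}
Multiply by $H^i$ and sum over $i$, using $8e\delta H\le\frac12$.
\end{proof}

The following observation is the one underlying \cite[Lemma 4.1]{CR}.

\begin{lemma}\label{LX}
The operators $P$ and $\partial_y^2$ map $\X$ into itself.
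\end{lemma}

\begin{proof}
For $P$ this is clear from the definition. Let $f\in\X$, $n\in\N$ and $w:=P^nf$, so that
$P^nf_{yy}=w_{yy}$. Differentiating $w(0,y)=w_x(0,y)=0$ twice in $y$, we see that $w_{yy}$
and $\partial_xw_{yy}$ vanish for $x=0$. Along the side $y=y_0$, where $y_0\in\{0,1\}$,
both $w$ and $Pw$ vanish, and therefore so does $\partial_xw_{yy}=Pw-w_{xxx}-aw_x$. Hence
$w_{yy}(x,y_0)=w_{yy}(0,y_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u_1\in\mathcal R^s$, and set
\[
u_{1,j}(x):=\int_0^1u_1(x,y)e_j(y)\,dy,\qquad\varphi_{i,j}:=(-P_j)^iu_{1,j},\qquad
b_{i,j}:=\varphi_{i,j}''(0).
\]
For $f\in\X$, two integrations by parts give
$\int_0^1f_{yy}e_j\,dy=-\lambda_j\int_0^1fe_j\,dy$, and consequently
$\int_0^1(Pf)e_j\,dy=P_j\int_0^1fe_j\,dy$. By Lemma \ref{LX} these identities can be
iterated, so that for $i,m\in\N$ and $l\in\{0,1,2\}$
\[
\lambda_j^m\varphi_{i,j}^{(l)}(x)
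=(-1)^{i+m}\int_0^1\partial_x^l\partial_y^{2m}P^iu_1(x,y)\,e_j(y)\,dy.
\]
In particular $\varphi_{i,j}(0)=\varphi_{i,j}'(0)=0$. The operator
$\partial_x^l\partial_y^{2m}P^i$ is a combination of derivatives of order at most
$3i+2m+2$, with positive coefficients of sum $(2+a)^i$. Since
$u_1\in G^{\frac s3,\frac s3}(\overline\Omega)$, we deduce from \eqref{fact} that
\begin{equation}\label{b}
\lambda_j^m|\varphi_{i,j}^{(l)}(x)|\le C^{1+i+m}\big((3i+2m+2)!\big)^{\frac s3}
\le H^{1+i+m}(i!)^s(m!)^{\frac{2s}3}
\end{equation}
for some $H$ independent of $i,j,l,m$ and $x$. The case $l=m=0$ shows that Proposition
\ref{Ptaylor} applies to $u_{1,j}$, whence
\begin{equation}\label{target}
u_{1,j}=\sum_{i\ge0}b_{i,j}\,g_{i,j}\qquad\forall j\ge1.
\end{equation}

Take the functions $\psi_i$ of Proposition \ref{Pborel} for this $H$, and put
\[
z_j(t):=\sum_{i\ge0}b_{i,j}\,\psi_i(t-T).
\]
By \eqref{borel} and \eqref{b} with $l=2$, this series can be differentiated termwise any
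number of times, and
\[
\lambda_j^m|z_j^{(n)}(t)|\le H^{1+m}(m!)^{\frac{2s}3}\,C^{n+1}(n!)^s
\qquad\forall m,n\in\N.
\]
Thus $(z_j)$ is admissible on $[0,T]$. Moreover $z_j=0$ on $[0,T/2]$, and
$z_j^{(i)}(T)=b_{i,j}$ for all $i$. By Proposition \ref{Pflat}, the series \eqref{U} and
\eqref{H} define $u\in G^{\frac s3,\frac s3,s}(\overline\Omega\times[0,T])$ and
$h\in G^{\frac s3,s}([0,1]\times[0,T])$ which satisfy \eqref{A1}-\eqref{A5} with $u_0=0$.
Lastly, by \eqref{target},
\[
u(x,y,T)=\sum_{j\ge1}\sum_{i\ge0}b_{i,j}\,g_{i,j}(x)e_j(y)
=\sum_{j\ge1}u_{1,j}(x)e_j(y)=u_1(x,y).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R. A. Adams, J. J. F. Fournier, Sobolev Spaces, 2nd edition. Academic Press,
2003.

\bibitem{CS} R. de A. Capistrano-Filho, J. S. da Silva, {\em Control of Kawahara equation
using flat outputs}, arXiv:2407.10942.

\bibitem{Ca} L. Carleson, {\em On universal moment problems}, Math. Scand. {\bf 9} (1961),
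197--206.

\bibitem{CR} M. Chen, L. Rosier, {\em Exact controllability of the linear
Zakharov-Kuznetsov equation}, Discrete Contin. Dyn. Syst. Ser. B {\bf 25} (2020),
3889--3916. Statements are numbered as in arXiv:1912.03066.

\bibitem{Dz} G. A. D\v zana\v sija, {\em Carleman's problem for functions of the Gevrey
class}, Soviet Math. Dokl. {\bf 3} (1962), 969--972.

\bibitem{F} A. V. Faminskii, {\em Initial-boundary value problems in a rectangle for
two-dimensional Zakharov-Kuznetsov equation}, J. Math. Anal. Appl. {\bf 463} (2018),
760--793.

\bibitem{GG} O. Glass, S. Guerrero, {\em Some exact controllability results for the linear
KdV equation and uniform controllability in the zero-dispersion limit}, Asymptot. Anal.
{\bf 60} (2008), 61--100.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I.
Springer, 1983.

\bibitem{LRR} C. Laurent, I. Rivas, L. Rosier, {\em Exact controllability of anisotropic
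1D partial differential equations in spaces of analytic functions}, arXiv:2502.03800.

\bibitem{MRRR} P. Martin, I. Rivas, L. Rosier, P. Rouchon, {\em Exact controllability of a
linear Korteweg-de Vries equation by the flatness approach}, SIAM J. Control Optim.
{\bf 57} (2019), 2467--2486. Statements are numbered as in arXiv:1804.06209.

\bibitem{MRRnull} P. Martin, L. Rosier, P. Rouchon, {\em Null controllability of the heat
equation using flatness}, Automatica {\bf 50} (2014), 3067--3076.

\bibitem{MRRreach} P. Martin, L. Rosier, P. Rouchon, {\em On the reachable states for the
boundary control of the heat equation}, Appl. Math. Res. Express (2016), no. 2, 181--216.

\bibitem{Pe} H.-J. Petzsche, {\em On E. Borel's theorem}, Math. Ann. {\bf 282} (1988),
299--313.

\bibitem{R1997} L. Rosier, {\em Exact boundary controllability for the Korteweg-de Vries
equation on a bounded domain}, ESAIM Control Optim. Calc. Var. {\bf 2} (1997), 33--55.

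\bibitem{R2004} L. Rosier, {\em Control of the surface of a fluid by a wavemaker}, ESAIM
Control Optim. Calc. Var. {\bf 10} (2004), 346--380.

\bibitem{STW} J.-C. Saut, R. Temam, C. Wang, {\em An initial and boundary-value problem
for the Zakharov-Kuznetsov equation in a bounded domain}, J. Math. Phys. {\bf 53} (2012),
115612.

\end{thebibliography}
\end{document}
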